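\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Sch{{\mathcal S}}
\def\O{\mathcal O}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\eik{\phi_{\rm eik}}
\newcommand{\jp}[1]{\langle #1\rangle}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}
\title[Superposition of WKB states for NLS]{A short proof of the
superposition principle in multiphase WKB analysis for the nonlinear
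Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R.~Carles has shown that for the semiclassical defocusing cubic
Schr\"odinger equation with an at most quadratic potential, finitely many
WKB states with disjoint compact supports evolve independently, up to an
error of infinite order, during a time which does not depend on the
semiclassical parameter. We give a short, self-contained proof of this
theorem. No asymptotic expansion is constructed, and all sizes of data are
treated at once. The exact solutions are compared by one energy estimate on
shrinking balls, in which the dispersive flux is absorbed by interpolation.
The same estimate shows that the error decays rapidly in space.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Setting}

Let $d\ge1$, $\gamma\ge0$ and $\eps\in\,]0,1]$. This note is about the equation
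\begin{equation}\label{eq:NLS}
 i\eps\d_tu^\eps+\frac{\eps^2}{2}\Delta u^\eps
 =Vu^\eps+\eps^\gamma|u^\eps|^2u^\eps,\quad x\in\R^d,
\end{equation}
where the potential is such that
\begin{equation}\label{eq:V}
 V\in C^\infty(\R^d,\R),\qquad
 \d^\beta V\in L^\infty(\R^d)\quad\text{for }|\beta|\ge2.
\end{equation}
We compare the solution $u^\eps$ issued from a sum of WKB states,
\begin{equation}\label{eq:CI}
 u^\eps_{\mid t=0}=\sum_{j=1}^N\alpha_je^{i\varphi_j/\eps},
\end{equation}
with the solutions $u_1^\eps,\dots,u_N^\eps$ of \eqref{eq:NLS} issued from
each state alone,
\begin{equation}\label{eq:CIj}
 u^\eps_{j\mid t=0}=\alpha_je^{i\varphi_j/\eps}.
\end{equation}

\begin{assumption}\label{hyp:CI}
For $1\le j\le N$, $\varphi_j\in C^\infty(\R^d,\R)$ and
$\alpha_j\in C_0^\infty(\R^d,\C)$. No two of the sets $\supp\alpha_j$
intersect.
\end{assumption}

We write $H^\infty=\bigcap_{s\in\N}H^s(\R^d)$ and
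$\jp{x}=(1+|x|^2)^{1/2}$, and $B(y,r)$ is the open ball of center $y$ and
radius $r$.

\subsection{Main result}

Apart from the pointwise bound \eqref{eq:pointwise}, the following statement
is the main theorem of Carles \cite[Theorem~1.3]{Ca23}.

\begin{theorem}\label{theo:main}
Let $d\ge1$ and $\gamma\ge0$, and suppose that \eqref{eq:V} and
Assumption~\ref{hyp:CI} hold. One can find $T^*>0$ such that for every
$\eps\in\,]0,1]$, equation \eqref{eq:NLS} has exactly one solution in
$C([0,T^*],H^\infty)$ for each of the data \eqref{eq:CI} and \eqref{eq:CIj}.
For every $k\in\N$, there is $C_k$ independent of $\eps$ such that
\begin{equation}\label{eq:pointwise}
 \Big|u^\eps(t,x)-\sum_{j=1}^Nu_j^\eps(t,x)\Big|\le C_k\,\eps^k\jp{x}^{-k},
 \quad (t,x)\in[0,T^*]\times\R^d.
\end{equation}
In particular,
\begin{equation*}
 \sup_{t\in[0,T^*]}\Big\|u^\eps(t)-\sum_{j=1}^Nu_j^\eps(t)
 \Big\|_{L^2\cap L^\infty}=\O(\eps^k)\quad\text{for all }k>0.
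\end{equation*}
\end{theorem}

The proof in \cite{Ca23} starts from the phase--amplitude system of Grenier
\cite{Grenier98}, in the form given in \cite{CaBKW} when there is a
potential. Its solutions are expanded to arbitrary order in $\eps$, with
error estimates. The leading term solves a compressible Euler system, and
does not spread into vacuum, by a result of Makino, Ukai and Kawashima
\cite{MUK86}. This property is extended to every corrector, and the
expansions are then added term by term. The hierarchy of equations is
different for $\gamma=0$, $0<\gamma<1$ and $\gamma\ge1$.

We keep Grenier's system, and use nothing about its solutions except that
they are bounded in $H^\infty$. Suppose that two of them agree initially on a
ball, and let $E(t)$ be the squared $L^2$ norm of their difference on a
suitably shrinking ball. For $\eps=0$ the system is symmetric hyperbolic, and
the usual domain of dependence argument gives $E=0$. For $\eps>0$ there is
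one more boundary term. It contains a derivative, but it is small, and by
interpolation a derivative costs an arbitrarily small power of $E$. This
leads to
\begin{equation*}
 \sup_t E\le C_k\,\eps^2\big(\sup_t E\big)^{1-1/k},
 \quad\text{that is,}\quad \sup_t E=\O(\eps^{2k}),
\end{equation*}
for every $k$ at once. The theorem follows because a small ball meets at most
one of the initial states. The limit system, the correctors, their error
estimates and their supports are no longer needed. Nor is a discussion on
$\gamma$: a factor $\eps^{\gamma/2}$ in the initial amplitude does not affect
uniform bounds.

Several ingredients are borrowed. The material of Section~\ref{sec:mono} is
due to \cite{Grenier98,CaBKW}, and is proved here for completeness. The
cutoff of the phases in Section~\ref{sec:separation} comes from \cite{Ca23}.
Energy estimates in cones are classical for hyperbolic systems, see
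e.g.\ \cite{Majda}. Combining a local energy on balls with trace and
interpolation inequalities is a known way to prove that solutions have
compact support, see \cite{ADS02}, and \cite{BD12} for stationary
Schr\"odinger equations. In the semiclassical setting, Carles and Gassot
\cite{CG23} handle disjoint bubbles by localized modulated energies, which
compare the wave function with a solution of the Euler system. The
contribution of this note is Proposition~\ref{prop:local}, and the
observation that it replaces the whole WKB construction.

\begin{remark}
We prove the superposition principle without describing the individual waves
$u_j^\eps$. For their asymptotic behavior and their Wigner measures, we refer
to \cite{Ca23}. Our time $T^*$ depends on the distance between the supports,
and we do not relate it to the lifespan of solutions to the Euler system.
\end{remark}

\subsection{Content}

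Section~\ref{sec:mono} contains the uniform bounds for a single WKB state.
The local comparison estimate is proved in Section~\ref{sec:local}, and
Theorem~\ref{theo:main} is deduced in Section~\ref{sec:separation}. The only
results that we quote are the inequalities of Sobolev, Moser and
Gagliardo--Nirenberg. From now on the superscript $\eps$ is omitted.

\section{The monokinetic case}
\label{sec:mono}

\subsection{The eikonal equation}

The following classical lemma removes the potential. When $V=0$, it holds with
$\eik=0$ and $X(t,y)=y$.

\begin{lemma}\label{lem:eik}
There are $T_0>0$ and a real $\eik\in C^\infty([0,T_0]\times\R^d)$, with
bounded $x$-derivatives of every order $\ge2$, such that
\begin{equation}\label{eq:eik}
 \d_t\eik+\frac12|\nabla\eik|^2+V=0\quad;\quad \phi_{{\rm eik}\mid t=0}=0.
\end{equation}
For $t\in[0,T_0]$, the flow $X(t,\cdot)$ of the vector field $b:=\nabla\eik$
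is a diffeomorphism of $\R^d$, and $\jp{X(t,y)}\le C\jp{y}$.
\end{lemma}

\begin{proof}
Let $X(t,y)$ solve $\ddot X=-\nabla V(X)$, $X(0,y)=y$, $\dot X(0,y)=0$.
Differentiating in $y$ only brings in derivatives of $V$ of order $\ge2$. By
Gronwall's lemma and induction, the $y$-derivatives of $(X,\dot X)$ of every
order $\ge1$ are bounded on $[0,1]\times\R^d$. Hence
$\|\nabla_yX-{\rm I}_d\|\le1/2$ on some interval $[0,T_0]$. There,
$X(t,\cdot)$ is a diffeomorphism, its inverse has bounded derivatives of
every order $\ge1$, and $\jp{X(t,y)}\le C\jp y$. Define $\eik$ by
\begin{equation*}
 \eik(t,X(t,y))=\int_0^t\Big(\frac12|\dot X|^2-V(X)\Big)(\tau,y)\,d\tau.
\end{equation*}
The derivative of the integrand in $y_m$ is $\d_\tau(\dot X\cdot\d_{y_m}X)$,
so $\nabla\eik(t,X)=\dot X$. This identifies the flow and gives the bounds on
$\eik$. Differentiating the definition in $t$ gives \eqref{eq:eik}.
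\end{proof}

\subsection{The phase--amplitude system}

We look for solutions of \eqref{eq:NLS} in the form
\begin{equation}\label{eq:ansatz}
 u=\frac12\,\eps^{-\gamma/2}\,a\,e^{i(\eik+\phi)/\eps},
\end{equation}
with $a$ complex and $\phi$ real, both depending on $\eps$. The prefactor
turns $\eps^\gamma|u|^2$ into $|a|^2/4$, which eliminates $\gamma$ and will
make the system symmetric. Introduce a third unknown $v$, with values in
$\R^d$, set $D=\d_t+(b+v)\cdot\nabla$, and consider
\begin{equation}\label{eq:Grenier}
 \left\{
 \begin{aligned}
  &D\phi=\frac12|v|^2-\frac14|a|^2,\\
  &Dv+\frac12\RE(\bar a\nabla a)=-(\nabla^2\eik)v,\\
  &Da+\frac12a\diver v=-\frac12a\Delta\eik+\frac{i\eps}{2}\Delta a.
 \end{aligned}
 \right.
\end{equation}
For a smooth solution, the first two equations show that $z=v-\nabla\phi$
satisfies
\begin{equation*}
 Dz_m=-\d_m(b+v)\cdot z,\quad 1\le m\le d.
\end{equation*}
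So if $\nabla v$ is bounded and $v=\nabla\phi$ at $t=0$, then $v=\nabla\phi$
at all times, by integration along the flow of $b+v$. In that case, in view
of \eqref{eq:eik}, the first and third equations read, with
$\Phi=\eik+\phi$,
\begin{equation*}
 \d_t\Phi+\frac12|\nabla\Phi|^2+V+\frac14|a|^2=0,\qquad
 \d_ta+\nabla\Phi\cdot\nabla a+\frac12a\Delta\Phi=\frac{i\eps}{2}\Delta a,
\end{equation*}
and \eqref{eq:ansatz} solves \eqref{eq:NLS}.

View $U=(\phi,v,a)$ as a vector of $\R^{d+3}$, with the Euclidean scalar
product. Then \eqref{eq:Grenier} takes the form
\begin{equation}\label{eq:sym}
 \d_tU+\sum_{m=1}^d\big(b_m+A_m(U)\big)\d_mU=PU+Q(U)+\eps J\Delta U,
\end{equation}
where, $(e_m)$ being the canonical basis of $\R^d$ and $U'=(\phi',v',a')$,
\begin{align*}
 A_m(U)U'&=v_mU'+\tfrac12\big(0,\RE(\bar aa')e_m,av_m'\big),&
 JU&=\big(0,0,\tfrac i2a\big),\\
 PU&=-\big(0,(\nabla^2\eik)v,\tfrac12a\Delta\eik\big),&
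 Q(U)&=\big(\tfrac12|v|^2-\tfrac14|a|^2,0,0\big).
\end{align*}
The matrices $A_m(U)$ are symmetric and linear in $U$. The matrix $J$ is
constant and skew-symmetric, of norm $1/2$. The map $Q$ is quadratic.
Finally, $\nabla b$ and $P$ are bounded, as are all their $x$-derivatives.

\subsection{Uniform bounds}

\begin{proposition}\label{prop:bounds}
Let $\mathcal B$ be a bounded subset of $H^\infty(\R^d,\R^{d+3})$. There are
$T_1\in\,]0,T_0]$ and constants $M_s$ such that for all $\eps\in\,]0,1]$ and
$U_0\in\mathcal B$, the system \eqref{eq:sym} has a solution
$U\in C^\infty([0,T_1]\times\R^d)$ with $U_{\mid t=0}=U_0$ and
\begin{equation}\label{eq:bounds}
 \sup_{t\in[0,T_1]}\|U(t)\|_{H^s}\le M_s,\quad\forall s\in\N.
\end{equation}
\end{proposition}

\begin{proof}
We use Friedrichs' method. Let $\theta\in C_0^\infty(\R^d,\R)$ be equal to
$1$ near the origin. Write \eqref{eq:sym} as $\d_tU=F(U)$, and define $b^n$,
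$P^n$, $F^n$ by replacing $\eik$ with $\theta(x/n)\eik$. As $\eik$ is at most
quadratic, $|b^n|\le Cn$, while $\nabla b^n$, $P^n$ and each of their
$x$-derivatives are bounded uniformly in $n$. We claim that for $s\ge1$ and
$U\in H^\infty$,
\begin{equation}\label{eq:tame}
 \big(F^n(U),U\big)_{H^s}=\sum_{|\beta|\le s}\int\d^\beta F^n(U)\cdot\d^\beta U
 \le C_s\big(1+\|U\|_{W^{1,\infty}}\big)\|U\|_{H^s}^2,
\end{equation}
uniformly in $n$, $\eps$ and $t$. Indeed, the term $\eps J\Delta U$
contributes zero. By symmetry and integration by parts, the terms
$(b^n_m+A_m(U))\d_m\d^\beta U$ contribute
\begin{equation*}
 \frac12\int\d^\beta U\cdot\big(\d_mb^n_m+A_m(\d_mU)\big)\d^\beta U.
\end{equation*}
The other linear terms are estimated by Leibniz' rule, and the other
quadratic terms by Moser's inequalities \cite[Proposition~2.1]{Majda}: for
$|\beta|\le s$,
\begin{align*}
 \|\d^\beta(fg)\|_{L^2}&\le C_s\big(\|f\|_{L^\infty}\|g\|_{H^s}
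   +\|g\|_{L^\infty}\|f\|_{H^s}\big),\\
 \|\d^\beta(fg)-f\d^\beta g\|_{L^2}&\le C_s\big(\|\nabla f\|_{L^\infty}
   \|g\|_{H^{s-1}}+\|g\|_{L^\infty}\|f\|_{H^s}\big).
\end{align*}

Let $\Pi_n$ be the Fourier projector on $\{|\xi|\le n\}$. The problem
\begin{equation*}
 \d_tU^n=\Pi_nF^n(U^n)\quad;\quad U^n_{\mid t=0}=\Pi_nU_0
\end{equation*}
is an ordinary differential equation in $\Pi_nL^2\subset H^\infty$, and
$\frac{d}{dt}\|U^n\|_{H^s}^2=2(F^n(U^n),U^n)_{H^s}$. By \eqref{eq:tame} with
one $s>d/2+1$, the solution exists and is bounded in
$H^s\subset W^{1,\infty}$ on an interval $[0,T_1]$, uniformly in $n$, $\eps$
and $U_0$. Then \eqref{eq:tame} and Gronwall's lemma give \eqref{eq:bounds}
for $U^n$ and every $s$, on the same interval. Consequently,
\begin{equation*}
 \|\d_tU^n-F^n(U^n)\|_{H^s}\le C_sn^{-2}\|F^n(U^n)\|_{H^{s+2}}\le C_s'n^{-1}.
\end{equation*}
On any compact set, $F^n$ and $F$ have the same coefficients for $n$ large,
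so each $\d_t\d_x^\beta U^n$ is bounded there. By Ascoli's theorem, a
subsequence of $U^n$ converges locally uniformly on $[0,T_1]\times\R^d$, with
all its $x$-derivatives. The limit solves \eqref{eq:sym} with datum $U_0$, is
therefore smooth, and satisfies \eqref{eq:bounds} by Fatou's lemma.
\end{proof}

\section{Approximate finite speed of propagation}
\label{sec:local}

\begin{proposition}\label{prop:local}
Fix $r_0>0$, and $T_1$, $(M_s)$ as above. There are $T^*\in\,]0,T_1]$ and
constants $C_k$ with the following property. Let $\eps\in\,]0,1]$, and let
$U,\tilde U$ be smooth solutions of \eqref{eq:sym} satisfying
\eqref{eq:bounds}. If $U=\tilde U$ at $t=0$ on a ball $B(y,r)$ with
$r\ge r_0$, then
\begin{equation*}
 \big|(U-\tilde U)(t,X(t,y))\big|\le C_k\Big(\frac{\eps}{r}\Big)^k,
 \quad\forall t\in[0,T^*],\ \forall k\ge1.
\end{equation*}
\end{proposition}

We need two standard inequalities on a ball $B=B(x_0,R)$ with $R\ge r_0/2$.
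For integers $\ell\ge1$ and $k\ge2$, and with constants independent of $B$,
\begin{align}
 \|f\|_{L^2(\d B)}&\le C\|f\|_{H^1(B)},\label{eq:trace}\\
 \|f\|_{H^\ell(B)}&\le C\|f\|_{L^2(B)}^{1-1/k}\|f\|_{H^{k\ell}(B)}^{1/k}.
 \label{eq:interp}
\end{align}
The first is the divergence theorem applied to $|f|^2(x-x_0)/R$. The second
follows, with $s=k\ell$ and $p\le\ell$, from the Gagliardo--Nirenberg
inequality \cite{Nirenberg59},
\begin{equation*}
 \|\nabla^pf\|_{L^2(B)}\le C\|f\|_{L^2(B)}^{1-p/s}\|\nabla^sf\|_{L^2(B)}^{p/s}
 +CR^{-p}\|f\|_{L^2(B)},\quad 0\le p<s,
\end{equation*}
whose constant does not depend on $B$, by scaling.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
No constant below depends on $\eps$, $t$, $y$, $r$, or on the choice of $U$
and $\tilde U$. The difference $W=U-\tilde U$ solves
\begin{equation*}
 \d_tW+\sum_m\big(b_m+A_m(U)\big)\d_mW-\eps J\Delta W
 =PW+Q(U)-Q(\tilde U)-\sum_mA_m(W)\d_m\tilde U.
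\end{equation*}
By \eqref{eq:bounds}, the right hand side is at most $C|W|$ pointwise. Take
the scalar product with $2W$. As $A_m(U)$ is symmetric and
$\d_mW\cdot J\d_mW=0$, we get
\begin{equation}\label{eq:density}
 \d_t|W|^2+\sum_m\d_m\Big(b_m|W|^2+W\cdot A_m(U)W-2\eps\,W\cdot J\d_mW\Big)
 \le C|W|^2.
\end{equation}
Since $\nabla b$ and $U$ are bounded and $r\ge r_0$, there is a constant
$\Lambda>1$ such that
\begin{equation}\label{eq:speed}
 |b(t,x)-b(t,X(t,y))|+\sum_m\|A_m(U(t,x))\|\le(\Lambda-1)r
 \quad\text{if }|x-X(t,y)|\le r.
\end{equation}
Set $T^*=\min(T_1,1/(2\Lambda))$ and, for $t\in[0,T^*]$,
\begin{equation*}
 B_t=B\big(X(t,y),(1-\Lambda t)r\big),\qquad E(t)=\int_{B_t}|W(t,x)|^2dx.
\end{equation*}
The radius of $B_t$ is at least $r_0/2$, and $E(0)=0$. If $\nu$ is the outer
unit normal, the sphere $\d B_t$ moves with normal velocity
$b(t,X(t,y))\cdot\nu-\Lambda r$. Integrating \eqref{eq:density} over $B_t$
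and using \eqref{eq:speed}, we find
\begin{equation*}
 E'\le CE+\int_{\d B_t}\big(-r|W|^2+\eps|W||\nabla W|\big)
 \le CE+\frac{\eps^2}{r}\int_{\d B_t}|\nabla W|^2.
\end{equation*}
By \eqref{eq:trace}, \eqref{eq:interp} and \eqref{eq:bounds}, for every
$k\ge2$,
\begin{equation*}
 \int_{\d B_t}|\nabla W|^2\le C\|W\|_{H^2(B_t)}^2\le C_kE^{1-1/k}.
\end{equation*}
Let $E_*$ be the maximum of $E$ on $[0,T^*]$. Gronwall's lemma yields
\begin{equation*}
 E_*\le C_k\frac{\eps^2}{r}E_*^{1-1/k},\quad\text{hence}\quad
 E_*\le C_k'\Big(\frac{\eps^2}{r}\Big)^k\le C_k'\Big(\frac{\eps}{r}\Big)^k.
\end{equation*}
Finally, the Sobolev embedding on $B(X(t,y),r_0/2)\subset B_t$, together with
\eqref{eq:interp} for $\ell=d$ and $k=2$, gives
\begin{equation*}
 |W(t,X(t,y))|\le C\|W(t)\|_{H^d(B_t)}\le CE_*^{1/4}.
\end{equation*}
It remains to use the bound on $E_*$ with $4k$ in place of $k$.
\end{proof}

\section{Separation of states}
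\label{sec:separation}

We now prove Theorem~\ref{theo:main}. Choose $\chi_j\in C_0^\infty(\R^d,\R)$
equal to $1$ on $\supp\alpha_j$, with pairwise disjoint supports $K_j$. Let
$U_j=(\phi_j,v_j,a_j)$ and $U=(\phi,v,a)$ be solutions of \eqref{eq:sym}
given by Proposition~\ref{prop:bounds}, for the data
\begin{equation*}
 U_{j\mid t=0}=\big(\chi_j\varphi_j,\nabla(\chi_j\varphi_j),
 2\eps^{\gamma/2}\alpha_j\big),\qquad
 U_{\mid t=0}=\sum_{j=1}^NU_{j\mid t=0}.
\end{equation*}
These data stay in a bounded subset of $H^\infty$ for $\eps\in\,]0,1]$.
Through \eqref{eq:ansatz}, we obtain smooth solutions $u_j$ and $u$ of
\eqref{eq:NLS}, with the data \eqref{eq:CIj} and \eqref{eq:CI}.

Fix $r_0>0$ so small that no ball of radius $r_0$ meets two of the $K_j$, and
$R_0\ge r_0$ so large that $B(0,R_0)$ contains them all. Set
\begin{equation*}
 r(y)=r_0\quad\text{if }|y|\le2R_0,\qquad
 r(y)=|y|/2\quad\text{if }|y|>2R_0.
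\end{equation*}
Then $B(y,r(y))$ meets at most one of the $K_j$, and none if $|y|>2R_0$. Let
$T^*$ be given by Proposition~\ref{prop:local}. By Lemma~\ref{lem:eik}, for
$t\in[0,T^*]$, every $x\in\R^d$ can be written $x=X(t,y)$, and
$\jp x\le C\jp y\le C'r(y)$.

\subsection{Superposition}

Given $(t,x)$, and $y$ as above, pick $j$ such that $B(y,r(y))$ meets no
$K_\ell$ with $\ell\ne j$. On this ball, at $t=0$, we have $U=U_j$, and
$U_\ell=0$ for $\ell\ne j$. Since $0$ solves \eqref{eq:sym},
Proposition~\ref{prop:local} applies to the pairs $(U,U_j)$ and $(U_\ell,0)$,
and gives
\begin{equation*}
 |U-U_j|(t,x)+\sum_{\ell\ne j}|U_\ell(t,x)|\le C_k\,\eps^k\jp x^{-k}.
\end{equation*}
By \eqref{eq:ansatz}, and since $a_j$ is uniformly bounded, we have at the
point $(t,x)$
\begin{equation*}
 \Big|u-\sum_{\ell=1}^Nu_\ell\Big|
 \le\eps^{-\gamma/2}\Big(|a-a_j|+|a_j|\frac{|\phi-\phi_j|}{\eps}
 +\sum_{\ell\ne j}|a_\ell|\Big)
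 \le C_k'\,\eps^{k-1-\gamma/2}\jp x^{-k}.
\end{equation*}
As $k$ is arbitrary, this is \eqref{eq:pointwise}.

\subsection{Regularity and uniqueness}

Here $\eps$ is fixed. We argue for $u$; the case of $u_j$ is identical.

Since $\nabla\eik$ may be unbounded, we need some decay of $a$ to see that
$u(t)\in H^\infty$. Proposition~\ref{prop:local}, applied to $(U,0)$ for
$|y|>2R_0$, shows that $U(t,x)=\O(\jp x^{-k})$ for all $k$, uniformly in
$t\in[0,T^*]$. By \eqref{eq:interp}, \eqref{eq:bounds} and the Sobolev
embedding on the balls $B(x,r_0)$, so are all the $x$-derivatives of $U$. The
$x$-derivatives of $e^{i(\eik+\phi)/\eps}$ grow at most polynomially. Hence
$u(t)$ is bounded in the Schwartz space $\Sch(\R^d)$. Being smooth in
$(t,x)$, $u$ belongs to $C([0,T^*],\Sch)\subset C([0,T^*],H^\infty)$.

Let $\tilde u\in C([0,T^*],H^\infty)$ be another solution with the same
datum, and $w=u-\tilde u$. As $V$ is real and $u,\tilde u$ are bounded,
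\begin{equation*}
 \d_t|w|^2+\eps\IM(\bar w\Delta w)\le C_\eps|w|^2
\end{equation*}
pointwise. Integrate in time, then in space. The second term disappears, and
Gronwall's lemma gives $w=0$. This completes the proof of
Theorem~\ref{theo:main}.\qed

\end{document}
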